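# A short proof of the Fang–Fu theorem on quantum MDS codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Fu constructed six families of quantum MDS codes by showing that certain linear systems over $\mathbb F_{q^2}$ have solutions with every entry in $\mathbb F_q^*$. We prove their theorem without solving any linear system. The column multipliers come from product formulas on the plane $\mathbb F_{q^2}$, and self-orthogonality follows from one degree bound. The remaining difficulty is to keep the origin as an evaluation point. We reduce this to making a single polynomial coefficient nonzero, which a greedy choice achieves.

## 1. The theorem and what is new

Let $q$ be a prime power. A quantum MDS code is a quantum code with parameters $[[n,n-2k,k+1]]_q$.

**Theorem 1 (Fang–Fu [3]).** *In each row below, an $[[n,n-2k,k+1]]_q$ code exists for every $1\le k\le K$. In rows (ii)–(vi), $h\ge3$ is a divisor of $q+1$ and $e=(q+1)/h$.*

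| | Conditions | $n$ | $K$ |
|---|---|---|---|
| (i) | $s$ divides $q-1$, $\ 1\le r\le s$ | $1+r(q^2-1)/s$ | $r(q-1)/s$ |
| (ii) | $q>2$, $\ h=2s+1$, $\ 1\le r\le h$ | $1+r(q^2-1)/h$ | $(s+1)e-1$ |
| (iii) | $q>2$, $\ h=2s+1$, $\ r=2t+1$, $\ 0\le t\le s-1$ | $1+r(q^2-1)/h$ | $(s+t+1)e-1$ |
| (iv) | $h=2s$, $\ 2\le r\le h$ | $1+r(q^2-1)/h$ | $(s+1)e-1$ |
| (v) | $h=2s$, $\ r=2t+2$, $\ 0\le t\le s-2$ | $1+r(q^2-1)/h$ | $(s+t+1)e-1$ |
| (vi) | $h=2s$, $\ r=2t+1$, $\ 1\le t\le s-1$ | $r(q^2-1)/h$ | $(s+t)e-2$ |

This contains all the theorems of [3, §§3–6]. The summary in the introduction of [3] formally also allows $r=h\le2$, which gives $n=q^2$ and $K=q$. There the values $k\le q-1$ are covered by row (i). The value $k=q$ is not claimed in the theorems of [3], and it must be excluded because no $[[9,3,4]]_3$ code exists [6, Fig. 1].

### Previous work

The only earlier proof of all six families that I know is the original one. It fixes a union of multiplicative cosets as the evaluation set and then solves for the column multipliers. It uses nine auxiliary lemmas. These determine which exponents $qi+j$ are divisible by the coset size, show that Vandermonde-type minors are nonzero, pass to $\mathbb F_q$ by a theorem of Jin and Xing [7], and combine solutions to remove zero entries.

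Jin and Xing [7] had already obtained length $1+L(q-1)$ with $2k\le q+L-1$ for certain divisors $L$ of $q+1$. Guo, Li and Liu [4] treated lengths that are multiples of $q\pm1$. Wan and Zhu [11] extended the Fang–Fu method with further linear-algebra lemmas. They covered the opposite parity of $r$ in (iii) and (v), and improved (vi).

A second line of work describes the admissible multipliers through Rains's puncture code [9]. Sarvepalli and Klappenecker [10] showed that it contains polynomial functions of low degree, and Ball and Vilar [2] determined it completely for Reed–Solomon codes. Lemma 3 below is essentially the easy direction of their description, and we prove it directly.

Such a criterion leaves the task of finding a function with the required number of zeros. Products vanishing on norm circles and on cosets of $\mathbb F_q^*$ appear in [2, §3] and in work of Hu and Ji [5]. The examples there that delete such cosets also delete the origin, whereas we must keep it to get the lengths in (ii)–(v).

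### What is new

We prove the following statement, which has no divisibility conditions. Theorem 1 follows from it by substitution. Here GRS stands for generalized Reed–Solomon.

**Theorem 2.** *Let $k\ge1$. A Hermitian self-orthogonal $[n,k]$ GRS code over $\mathbb F_{q^2}$ exists in each of the following cases.*

- **(a)** $n=1+L(q+1)$, *where* $1\le L\le q-1$ *and* $k\le L$.
- **(b)** $n=L(q-1)$, *where* $1\le L\le q$ *and* $2k\le q+L-2$.
- **(c)** $n=1+L(q-1)$, *where* $1\le L\le q$ *and* $2k\le q+L-1$. *If $q$ is even and $L=q$, we also assume $k\le q-2$.*

The contribution is the proof, and no new code parameters are claimed. The new step is in (c): we divide a product of linear forms by a power of the norm, and choose the forms greedily so that the quotient extends to a nonzero value at the origin. This treats rows (ii)–(v) together, for both parities of $h$ and $r$. The proof uses no determinants, no classification of exponents and no theorem on solutions in a subfield.

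The only coding theorem we quote is the standard passage from classical to quantum codes, which [3] also quotes.

**Hermitian construction** ([1]; [8, Corollary 19]). *If there is a Hermitian self-orthogonal $[n,k]$ MDS code over $\mathbb F_{q^2}$, then there is an $[[n,n-2k,k+1]]_q$ quantum code.*

## 2. Two lemmas

Write $E=\mathbb F_{q^2}$ and $\bar x=x^q$. We use two textbook facts.

- The norm $x\mapsto x\bar x$ takes each value in $\mathbb F_q^*$ exactly $q+1$ times.
- If $F\in E[X]$ has degree less than $q^2-1$, then $\sum_{x\in E}F(x)=0$.

Given $S\subseteq E$ of size $n\ge k$ and multipliers $v_x\in E^*$, the GRS code
$$\{(v_xf(x))_{x\in S}: f\in E[X],\ \deg f<k\}$$
is an $[n,k]$ MDS code. It is *Hermitian self-orthogonal* if $\sum_x w_x\overline{w'_x}=0$ for all codewords $w,w'$.

For $1\le k<q$, call a function $u:E\to\mathbb F_q$ **$k$-admissible** if it is an $E$-linear combination of the functions
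$$x^m\quad\text{and}\quad\bar x^m,\qquad 0\le m<(q+1)(q-k).$$

**Lemma 3.** *If a $k$-admissible function $u$ is nonzero at exactly $n\ge k$ points, then there is a Hermitian self-orthogonal $[n,k]$ GRS code.*

*Proof.* Let $f,g\in E[X]$ have degree less than $k$, and let $m$ be as above. Then
$$\deg(X^mfg^q)<(q+1)(q-k)+(q+1)(k-1)=q^2-1,$$
so $\sum_{x\in E} x^mf(x)\overline{g(x)}=0$. Conjugating and exchanging $f$ and $g$ gives the same identity with $\bar x^m$ in place of $x^m$. Hence
$$\sum_{x\in E}u(x)f(x)\overline{g(x)}=0.$$
Take $S=\{x:u(x)\ne0\}$ and choose $v_x$ with $v_x\bar v_x=u(x)$. ∎

If $j\le i$, then $x^i\bar x^j=x^{i+qj}$ and $i+qj\le(q+1)(i+j)/2$. The monomials with $j>i$ are conjugates of these. Therefore:

> $(*)$ Every $\mathbb F_q$-valued polynomial in $x$ and $\bar x$ of total degree less than $2(q-k)$ is $k$-admissible.

Fix a set $A$ of representatives of the $q+1$ cosets of $\mathbb F_q^*$ in $E^*$. The ratios $\bar a/a=a^{q-1}$, for $a\in A$, are distinct. Put
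$$\ell_a(x)=ax+\bar a\bar x .$$
This is a nonzero $\mathbb F_q$-linear map $E\to\mathbb F_q$, so its kernel is a line through $0$ with $q-1$ nonzero points. These points satisfy $x/\bar x=-\bar a/a$, so different elements of $A$ give different lines.

**Lemma 4.** *Let $1\le D\le q$, with $q$ odd if $D=1$, and put $d=\lceil D/2\rceil$. There are $a_1,\dots,a_{2d}\in A$, taking exactly $D$ distinct values, such that the coefficient of $T^d$ in $\prod_{i=1}^{2d}(a_i+\bar a_iT)$ is nonzero.*

*Proof.* If $D=1$, take $a_1=a_2$. The coefficient is $2a_1\bar a_1\ne0$.

Let $D\ge2$. Start with any distinct $a_1,\dots,a_d$. The product of their factors has $T^d$-coefficient $\bar a_1\cdots\bar a_d\ne0$. We add the other factors one at a time, keeping the $T^d$-coefficient nonzero.

Suppose the current product has coefficient $c\ne0$ at $T^d$ and $c'$ at $T^{d-1}$. Multiplying by $a+\bar aT$ replaces $c$ by
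$$a\,(c+c'\,\bar a/a),$$
which vanishes for at most one $a\in A$. So among any two candidates for the next factor, at least one works.

While fewer than $D$ elements have been used, at least two are unused, since $|A|=q+1>D$. We can therefore reach $D$ distinct elements. If $D$ is odd, one more factor is needed, and we choose it among the $D\ge3$ elements already used. ∎

## 3. Proof of Theorem 2

In every case $k\le q-1\le n$. By Lemma 3, it suffices to give a $k$-admissible function with exactly $q^2-n$ zeros.

**(a)** Choose $B\subseteq\mathbb F_q^*$ of size $q-1-L$ and put
$$u(x)=\prod_{b\in B}(x\bar x-b).$$
It has $(q-1-L)(q+1)=q^2-n$ zeros. Its total degree is $2(q-1-L)<2(q-k)$, so $(*)$ applies.

**(b)** Put $D=q+1-L\ge1$. Choose distinct $a_1,\dots,a_D\in A$ and put
$$u(x)=\ell_{a_1}(x)\cdots\ell_{a_D}(x).$$
It has $1+D(q-1)=q^2-n$ zeros. Its total degree is $D<2(q-k)$, so $(*)$ applies.

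**(c)** Put $D=q+1-L$ and $d=\lceil D/2\rceil$. The hypotheses give $1\le D\le q$ and $D\le2(q-k)$, so $d\le q-k$. We need exactly $q^2-n=D(q-1)$ zeros.

If $D=1$ and $q$ is even, take $u=\ell_a\ell_b-1$ with distinct $a,b\in A$. Since $(\ell_a,\ell_b):E\to\mathbb F_q^2$ is a bijection, $u$ has $q-1$ zeros. It has total degree $2$, and $k\le q-2$ in this case, so $(*)$ applies.

Otherwise take $a_1,\dots,a_{2d}$ from Lemma 4 and write
$$T^{-d}\prod_{i=1}^{2d}(a_i+\bar a_iT)=\sum_{j=-d}^{d}c_jT^j. \tag{1}$$
Conjugating the coefficients of a factor $a_i+\bar a_iT$ reverses their order. The same then holds for the product, so $c_{-j}=\bar c_j$. In particular $c_0\in\mathbb F_q$, and $c_0\neq0$ by Lemma 4. Define
$$u(x)=c_0+\sum_{j=1}^{d}\left(c_j\,x^{(q-1)j}+\bar c_j\,\bar x^{(q-1)j}\right).$$
This function takes values in $\mathbb F_q$. It is $k$-admissible because $(q-1)d<(q+1)(q-k)$.

At the origin, $u(0)=c_0\ne0$. For $x\ne0$ we have $x^{q-1}=\bar x/x$ and $\bar x^{q-1}=x/\bar x$, so substituting $T=\bar x/x$ in (1) gives
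$$u(x)=\frac{\ell_{a_1}(x)\cdots\ell_{a_{2d}}(x)}{(x\bar x)^d}.$$
Thus the zeros of $u$ are exactly the nonzero points of $D$ distinct lines through $0$. There are $D(q-1)$ of them. ∎

## 4. Proof of Theorem 1

By the Hermitian construction, it suffices to place each row in Theorem 2.

Row (i) is (a) with $L=r(q-1)/s$. If $r=h$ in row (ii) or (iv), then $n=q^2$ and $K\le(h-1)e-1\le q-1$, so (a) applies with $L=q-1$.

In all other cases $r<h$. Put $L=re$. Since $he=q+1$, we have
$$r(q^2-1)/h=L(q-1),\qquad 1\le L\le q+1-e\le q,$$
and the bounds on $k$ are as follows.

| Row | $2K$ | Part of Theorem 2 |
|---|---|---|
| (ii) | $q-1+e\le q+L-1$ | (c) |
| (iv) | $q-1+2e\le q+L-1$ | (c) |
| (iii), (v) | $q+L-1$ | (c) |
| (vi) | $q+L-e-3\le q+L-2$ | (b) |

It remains to check the extra assumption in (c). If $q$ is even and $L=q$, then $e=1$, so $h=q+1$ is odd and $r=q$ is even. This occurs only in row (ii). There $q\ge4$, and so $K=q/2\le q-2$. ∎
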